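\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Var{\operatorname{Var}}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\cS{\mathcal S}
\newcommand\cF{\mathcal F}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\cL{\mathcal L}
\newcommand\cZ{\mathcal Z}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\tU{\widetilde U}

\title{Moments of unbalanced P\'olya urns}
\author{Claude}
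\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moments of a P\'olya urn with a simple dominant eigenvalue, assuming no kind of balance. If the urn is irreducible and the replacements have a finite moment of order $p\ge2$, then the limit theorems for small and large urns hold with convergence of all moments of order at most $p$. This answers a question of Janson. For reducible urns the statement is false: the variance may be of larger order than $n$ although a central limit theorem holds at scale $\sqrt n$. We give a necessary and sufficient condition for moment convergence in strictly small urns. For urns in which only the drawn ball can be removed, we find the critical order at which moment convergence stops.
\end{abstract}

\maketitle

\section{Introduction}

In a generalized P\'olya urn, balls are drawn one at a time, and each draw changes the contents by a random vector whose law depends on the colour drawn. The fluctuations of the composition $X_n$ are governed by the two eigenvalues $\lambda_1,\lambda_2$ of the intensity matrix with the largest real parts. Under suitable hypotheses they are Gaussian when $\Re\lambda_2\le\lambda_1/2$ (a \emph{small} urn), and of order $n^{\Re\lambda_2/\lambda_1}$, up to logarithms, otherwise (a \emph{large} urn); see Athreya and Karlin \cite{AK}, Janson \cite{J04} and Zhang \cite{Zhang}. These distributional results do not require the urn to be \emph{balanced}, that is, to gain the same total activity at every draw.

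The corresponding results on moments do. For balanced urns, Pouyanne \cite{P} proved $L^p$ convergence in the large case. Janson \cite{J20} found the asymptotic mean and covariance matrix in the small case; related estimates are implicit in Bai and Hu \cite{BH99,BH05}. Higher moments were treated by Janson and Pouyanne \cite{JP} and by Janson \cite{J25}. Both \cite{J20} and \cite{J25} pose the problem of proving or disproving such results for unbalanced urns.

The furthest progress that we know of is due to Desmarais \cite{D}, who assumes that the \emph{expected} gain in activity is the same for all colours. For such urns he shows that if $\Re\lambda_2<\lambda_1/2$, all moments of the replacements are finite and a central limit theorem holds, then all moments converge. When $\Re\lambda_2=\lambda_1/2$, his moment bound exceeds the normalizing factor by $\sqrt{\log n}$. In the other direction, \cite[Example 14.2]{J24} is an unbalanced diagonal urn whose limit law has infinite mean.

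We show that the answer to the problem depends on the structure of the urn.
\begin{itemize}
\item For irreducible urns it is positive, in all three regimes and under the minimal moment assumption (Theorem~\ref{T1}). The same theorem covers urns that are balanced or balanced in expectation, and removes the factor $\sqrt{\log n}$.
\item In general, everything depends on the probability that one linear functional of $X_n$ is too small (Theorem~\ref{T2}).
\item For reducible urns the answer can be negative, even for the variance of an asymptotically normal urn (Example~\ref{Ebad}). Theorem~\ref{T4} identifies the order at which the moments stop converging.
\end{itemize}

As in \cite{BH99,BH05,J20}, we write $X_n$ as a sum of martingale differences multiplied by deterministic matrices. Without balance there is also a remainder, as in \cite{D}. We take the matrices from the linearization used in stochastic approximation \cite{LP,Zhang}, which makes the remainder quadratic. The main new step is a pathwise inequality (Lemma~\ref{Lpath}) that controls the remainder without any concentration estimate for the total activity.

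Section~\ref{Surn} contains definitions and Section~\ref{Sres} the results. They are proved in Sections \ref{Sfirst}--\ref{Sred}. Examples and comments follow in Sections \ref{Sex} and~\ref{Scom}.

\section{P\'olya urns}\label{Surn}

\subsection{Definition and assumptions}
There are $q\ge2$ colours. Colour $i$ has an activity $a_i\ge0$ and a random replacement vector $\xi_i\in\mathbb R^q$ with $\E|\xi_i|^2<\infty$. It is \emph{active} if $a_i>0$. The initial state $X_0$ is deterministic, and $w_n:=a\cdot X_n$. If $w_n>0$, colour $i$ is drawn with probability $a_iX_{ni}/w_n$ and an independent copy of $\xi_i$ is added to $X_n$. If $w_n=0$, the urn stays as it is. The entries of $\xi_i$ may be negative or non-integer, but we require $X_n\in[0,\infty)^q$ a.s.\ for all $n$.

Vectors are columns, ${}'$ is the transpose and ${}^*$ the conjugate transpose. The \emph{intensity matrix} $A$ has $j$th column $a_j\E\xi_j$. Its eigenvalues $\lambda_1,\dots,\lambda_q$ are listed with multiplicity, by decreasing real part. We assume throughout that
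\[
\lambda_1>0,\qquad \Re\lambda_2<\lambda_1,
\]
and that the right eigenvector $v$ for $\lambda_1$ can be normalized by $a\cdot v=1$. Put $\mu:=\lambda_1v$, let $u$ be the left eigenvector for $\lambda_1$ with $u\cdot\mu=1$, and define
\[
U_n:=u\cdot X_n,\qquad \cS:=\{U_n>0\text{ for all }n\ge0\}.
\]
We assume $\P(\cS)>0$. We write $\P_*$, $\E_*$, $\Var_*$ and $\|\cdot\|_{p,*}$ for probability, expectation, covariance matrix and $L^p$ norm conditioned on $\cS$. Since
\begin{equation}\label{uj}
\lambda_1u_j=a_j\,u\cdot\E\xi_j,
\end{equation}
$u$ vanishes on inactive colours, and $|U_n|\le Cw_n$.

\begin{remark}\label{Rcases}
If $u_i>0$ for every active $i$, then $\cS$ is the event that $w_n>0$ for all $n$. In particular, $\P(\cS)=1$ for an urn that is tenable in the sense of \cite{J20}. This positivity, and the normalization of $v$, hold in two important cases.
\begin{enumerate}
\item[(a)] The urn is balanced, or balanced in expectation: $a\cdot\E\xi_i=\lambda_1$ for all active $i$. Then $u=a/\lambda_1$.
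\item[(b)] The urn is \emph{irreducible}: $A$ has non-negative off-diagonal entries, and its restriction to the active colours is irreducible. Then the Perron--Frobenius theorem applies; it also shows that $\Re\lambda_2<\lambda_1$ is automatic.
\end{enumerate}
\end{remark}

\subsection{Notation}
Let $\rho:=\Re\lambda_2/\lambda_1$ and $\bar\rho:=\max(\rho,\frac12)$. Let $\nu+1$ be the largest size of a Jordan block of $A$ whose eigenvalue has real part $\Re\lambda_2$. The urn is \emph{strictly small} if $\rho<\frac12$. For $n\ge2$, let
\[
b_n:=\begin{cases} n^{1/2},&\rho<\frac12,\\ n^{1/2}\log^{\nu+1/2}n,&\rho=\frac12,\\ n^\rho\log^\nu n,&\rho>\frac12.\end{cases}
\]
Define
\[
J:=\lambda_1^{-1}A-va',\qquad \Gamma:=\sum_i a_iv_i\E(\xi_i\xi_i')-\mu\mu'.
\]
Then $Jv=0$, and $J$ and $A/\lambda_1$ induce the same map on $\mathbb C^q/\mathbb Cv$. So the eigenvalues of $J$ are $0$ and $\lambda_j/\lambda_1$, $j\ge2$, and the non-zero ones have Jordan blocks of the same sizes as for $A$. With $t^J:=e^{J\log t}$, it follows that
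\begin{equation}\label{tJ1}
\|t^J\|\le C_st^s\qquad (t\ge1,\ s>\max(\rho,0)).
\end{equation}
If $\rho\ge\frac12$, let $\cZ$ be the set of eigenvalues of $J$ with real part $\rho$. For $z\in\cZ$, put $Q_z:=(J-zI)^\nu\Pi_z/\nu!$, where $\Pi_z$ is the spectral projection of $J$ at $z$. Then
\begin{equation}\label{tJ2}
t^J=\sum_{z\in\cZ}t^z(\log t)^\nu Q_z+O\bigl(t^\rho(1+\log t)^{\nu-1}\bigr)\qquad(t\ge1).
\end{equation}
For a small urn, define
\begin{equation}\label{Sigma}
\Sigma:=\begin{cases}\int_0^\infty e^{sJ}\Gamma e^{sJ'}e^{-s}\dd s,&\rho<\frac12,\\[1mm]
(2\nu+1)^{-1}\sum_{z\in\cZ}Q_z\Gamma Q_z^*,&\rho=\frac12.\end{cases}
\end{equation}
For balanced urns these are the limits in \cite[Theorems 3.2 and 3.3]{J20}. Finally, let
\[
\beta_n(\delta):=\P_*(U_n<\delta n),\qquad 0<\delta<1.
\]
The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Standard urns}\label{SSstd}
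This subsection is needed only for Theorem~\ref{T4}. We call an urn \emph{standard} if one of the following holds.
\begin{enumerate}
\item[(S1)] All $\xi_{ij}\ge0$.
\item[(S2)] All $X_{0i}$ and $\xi_{ij}$ are integers, $\xi_{ii}\ge-1$, and $\xi_{ij}\ge0$ for $j\ne i$.
\end{enumerate}
Then $u,v\ge0$. Let $\cD:=\{i:u_i>0\}$, and let $\cN$ be the set of the other active colours. By \eqref{uj}, drawing a colour in $\cN$ does not change the coordinates in $\cD$. For $j\in\cN$, consider $j$ together with the active colours that can descend from it. Let $\ell_j$ be the largest real eigenvalue of $A$ restricted to these colours. Since $A$ is block triangular and $\lambda_1$ belongs to the block $\cD$, we have $\ell_j\le\Re\lambda_2$.

Following \cite{AK}, let $X(t)$ be the continuous-time urn in which colour $i$ is drawn at rate $a_iX_i(t)$, and put $U(t):=u\cdot X(t)$. For a state $x$ with $u\cdot x>0$, define
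\[
\gamma(x):=\inf_{K>0}\,\liminf_{t\to\infty}\Bigl(-\frac1t\log\P_x\bigl(0<U(t)\le K\bigr)\Bigr).
\]
This is the cost per unit time of keeping the dominant colours alive but bounded. We shall see that $0<\gamma(x)<\infty$, and that
\begin{equation}\label{gammaS1}
\gamma(x)=\sum_i a_ix_i\,\P(u\cdot\xi_i>0)\qquad\text{under (S1)}.
\end{equation}

For $j\in\cN$, let $\zeta_j:=0$ if $X_{0j}>0$. Otherwise let $\zeta_j$ be the first time that a draw from $\cD$ adds colour $j$. Let $\gamma_j$ be the essential infimum of $\gamma(X(\zeta_j))$ on the event $\{\zeta_j<\infty,\,U(\zeta_j)>0\}$, with $\gamma_j:=\infty$ if this event is null. Thus $\gamma_j=\gamma(X_0)$ when $X_{0j}>0$. With $\min\emptyset:=\infty$, put
\begin{equation}\label{theta}
\theta:=\min_{j\in\cN:\ \ell_j>0}\gamma_j\Bigl(\frac1{\ell_j}-\frac1{\lambda_1}\Bigr),\qquad p_c:=\frac{\theta}{1-\bar\rho}.
\end{equation}

\section{Main results}\label{Sres}

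For $p\ge1$, we say that the urn has property $(\mathrm M_p)$ if the following holds.
\begin{itemize}
\item If $\rho\le\frac12$: under $\P_*$, the vectors $(X_n-n\mu)/b_n$ converge in distribution to $N(0,\Sigma)$, and the $p$th powers of their norms are uniformly integrable.
\item If $\rho>\frac12$: there are complex random vectors $W_z\in L^p(\P_*)$ such that
\[
\Bigl\|\frac{X_n-n\mu}{b_n}-\sum_{z\in\cZ}n^{\ii\Im z}W_z\Bigr\|_{p,*}\to0.
\]
\end{itemize}
For a small urn, $(\mathrm M_p)$ gives convergence of all mixed, absolute and central moments of order at most $p$.

\begin{theorem}\label{T1}
Suppose that $u_i>0$ for every active colour $i$; for example, that the urn is irreducible. If $p\ge2$ and $\E|\xi_i|^p<\infty$ for all $i$, then $(\mathrm M_p)$ holds. In particular, if such an urn is small, second moments suffice for
\[
\E_*X_n=n\mu+o(b_n),\qquad b_n^{-2}\Var_*(X_n)\to\Sigma.
\]
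\end{theorem}

We deduce this from a criterion that needs no assumption on $u$. Say that $(\mathrm T_p)$ holds if, for some $\delta\in(0,1)$, the numbers $\beta_n=\beta_n(\delta)$ satisfy
\begin{equation}\label{Tp}
\begin{cases}
\beta_n=o(n^{-p/2}),&\rho<\frac12,\\
\sum_{k\le n}k^{p/2-1}\beta_k=o(\log^{p/2}n),&\rho=\frac12,\\
\sum_{k\ge1}k^{(1-\rho)p-1}\beta_k<\infty,&\rho>\frac12.
\end{cases}
\end{equation}
In all three cases, $(\mathrm T_p)$ follows from
\begin{equation}\label{suff}
\beta_n=O(n^{-\theta'})+o(n^{-\max(p,2)/2})\quad\text{for some }\theta'>p(1-\bar\rho).
\end{equation}

\begin{theorem}\label{T2}
Let $p\ge1$, and suppose that $\E|\xi_i|^{\max(p,2)}<\infty$ for all $i$. Then $(\mathrm T_p)$ implies $(\mathrm M_p)$. For a strictly small urn, the two are equivalent.
\end{theorem}

In the other two cases, $(\mathrm M_p)$ implies $\beta_n=O((b_n/n)^p)$, so \eqref{Tp} is sharp up to powers of $\log n$. For the mean there is a more precise estimate.

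\begin{theorem}\label{T3}
Suppose that $\P(\cS)=1$ and that $(\mathrm T_2)$ holds, as it does for every tenable urn in Theorem~\ref{T1}. Then
\[
\E X_n-n\mu=\begin{cases}O(n^\rho\log^\nu n),&\rho>0,\\ O(\log^{\nu+1}n),&\rho=0,\\ O(1),&\rho<0.\end{cases}
\]
\end{theorem}

This matches the balanced estimate \cite[Theorem 3.1]{J20}, except for one more logarithm when $\rho=0$. Example~\ref{Elog} shows that this logarithm does occur.

\begin{theorem}\label{T4}
Consider a standard urn with $\E|\xi_i|^r<\infty$ for all $i$, where $r\ge2$, and let $p_c\in(0,\infty]$ be given by \eqref{theta}.
\begin{enumerate}
\item[(i)] If $1\le p<\min(p_c,r)$, then $(\mathrm M_p)$ holds. If the urn is strictly small and $r<p_c$, then $(\mathrm M_r)$ holds too.
\item[(ii)] If $p\ge1$ and $p>p_c$, then both $\|X_n-n\mu\|_{p,*}/b_n$ and $\|X_n-\E_*X_n\|_{p,*}/b_n$ are unbounded.
\end{enumerate}
In particular, if the replacements have moments of all orders, then $(\mathrm M_p)$ holds for all $p$ if and only if no colour $j\in\cN$ with $\ell_j>0$ appears with positive $\P_*$-probability.
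\end{theorem}

Thus, for a strictly small standard urn with second moments, $\Var_*(X_n)/n$ tends to $\Sigma$ if $\theta>1$ and is unbounded if $\theta<1$. Theorem~\ref{T4} applies to the integer urns satisfying (A1)--(A6) of \cite{J04}. There $\cD$ is the dominating class and $\cS$ is essential non-extinction.

\section{Proofs, first steps}\label{Sfirst}

Dividing all activities by $\lambda_1$ changes none of $(X_n)$, $\mu$, $u$, $J$, $\Gamma$ and $\theta$. We therefore assume from now on that $\lambda_1=1$, so that $\mu=v$. In Sections \ref{Sfirst}--\ref{Scompl} we fix $p\ge1$, put $r:=\max(p,2)$, and assume $\E|\xi_i|^r<\infty$. We also freeze the urn at time $\tau:=\inf\{n:U_n\le0\}$, which changes nothing on $\cS$.

At step $k$, sample independent copies $\xi_i^{(k)}$ of all the $\xi_i$, and use the one for the drawn colour. Let $\cF_k$ be the history of the first $k$ steps. The variables $\xi_k^{\max}:=\max_i|\xi^{(k)}_i|$ are i.i.d.\ and in $L^r$. Put
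\begin{gather*}
\Delta_k:=X_k-X_{k-1},\qquad Y_k:=\Delta_k-\E(\Delta_k\mid\cF_{k-1}),\\
M_n:=\sum_{k=1}^nY_k,\qquad D_n:=X_n-nv.
\end{gather*}
For $k<\tau$, we have $\E(\Delta_{k+1}\mid\cF_k)=AX_k/w_k=v+JD_k/w_k$, and this is a convex combination of the vectors $\E\xi_i$. Hence, on $\cS$,
\begin{equation}\label{rec}
D_{k+1}=D_k+JD_k/w_k+Y_{k+1},\qquad |JD_k/w_k|\le C.
\end{equation}
Let $R_0:=D_1-Y_1$, which is deterministic, and
\begin{equation}\label{R}
R_k:=JD_k/w_k+\bigl(I-(1+1/k)^J\bigr)D_k,\qquad k\ge1.
\end{equation}
Then $D_{k+1}=(1+1/k)^JD_k+Y_{k+1}+R_k$, so on $\cS$,
\begin{equation}\label{dec}
D_n=\sum_{k=1}^n(n/k)^J(Y_k+R_{k-1}).
\end{equation}

Since $w_k=k+a\cdot D_k$, we have
\[
R_k=-\frac{a\cdot D_k}{k}\,\frac{JD_k}{w_k}+O\bigl(|D_k|/k^2\bigr).
\]
Moreover, $|JD_k/w_k|\le C\min(1,|D_k|/k)$: use \eqref{rec} if $w_k<k/2$, since then $|D_k|\ge ck$. With $\varphi(x):=\min(x,x^2)$, it follows that
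\begin{equation}\label{Rbound}
|R_k|\le C\varphi(|D_k|/k)+Ck^{-2},\qquad k\ge1.
\end{equation}

We truncate the $k$th increment at $\sqrt k$. Define
\begin{align*}
\bar Y_k&:=\Delta_k\one_{\{|\Delta_k|\le\sqrt k\}}-\E\bigl(\Delta_k\one_{\{|\Delta_k|\le\sqrt k\}}\mid\cF_{k-1}\bigr),\\
\chi_k&:=\xi_k^{\max}\one_{\{\xi_k^{\max}>\sqrt k\}},\qquad h_k:=\chi_k+\E\chi_k.
\end{align*}
Let $\bar M_n:=\sum_{k\le n}\bar Y_k$ and $H_n:=\sum_{k\le n}h_k$. Then $|Y_k-\bar Y_k|\le h_k$ and $|M_n|\le|\bar M_n|+H_n$.

\begin{lemma}\label{Lmart}
For deterministic matrices $B_k$,
\begin{align}
\Bigl\|\sum_kB_k\bar Y_k\Bigr\|_r^2&\le C\sum_k\|B_k\|^2,\label{m1}\\
\E\Bigl|\sum_kB_k\bar Y_k\Bigr|^{2r}&\le C\Bigl(\sum_k\|B_k\|^2\Bigr)^r+C\sum_k\|B_k\|^{2r}k^{r-1}.\label{m2}
\end{align}
In particular, $\|\bar M_n\|_{2r}=O(\sqrt n)$. Furthermore,
\begin{equation}\label{m3}
\Bigl\|\sum_{k\le n}k^{-s}h_k\Bigr\|_r=\begin{cases}o(n^{1/2-s}),&0\le s<\frac12,\\ o(\log^{1/2}n),&s=\frac12,\\ O(1),&s>\frac12.\end{cases}
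\end{equation}
\end{lemma}

\begin{proof}
Rosenthal's inequality \cite[Theorem 2.12]{HH} states that for martingale differences $d_k$ and $m\ge2$,
\[
\E\Bigl|\sum_k d_k\Bigr|^m\le C_m\E\Bigl(\sum_k\E(|d_k|^2\mid\cF_{k-1})\Bigr)^{m/2}+C_m\sum_k\E|d_k|^m.
\]
The conditional $r$th moments of $\bar Y_k$ are bounded, and $\E|\bar Y_k|^{2r}\le Ck^{r/2}\le Ck^{r-1}$. This gives \eqref{m1} and \eqref{m2}.

The $\chi_k$ are independent, so the left-hand side of \eqref{m3} is at most
\[
2\sum_{k\le n}k^{-s}\E\chi_k+C\Bigl(\sum_{k\le n}k^{-2s}\|\chi_k\|_r^2\Bigr)^{1/2}.
\]
Now \eqref{m3} follows from $\|\chi_k\|_r\to0$, from $\E\chi_k\le k^{-1/2}\E\chi_k^2=o(k^{-1/2})$, and from $\sum_kk^{-1/2}\E\chi_k\le2\E(\xi_1^{\max})^2$.
\end{proof}

\section{Estimates of the remainder}\label{Srem}

Fix $\delta\in(0,1)$; constants may depend on it. Put $Z_n:=D_n-M_n$.

\begin{lemma}\label{Lpath}
Let $\max(\rho,0)<\sigma<1$. There are deterministic constants $k_0$ and $C$ such that, on $\cS$ and for all $n\ge1$,
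\[
|Z_n|\le C\sum_{k=1}^n(n/k)^\sigma V_k,
\]
where $V_k:=\min(1,|M_k|/k)+\one_{\{U_k<\delta k\}}+\one_{\{k<k_0\}}$.
\end{lemma}

\begin{proof}
We compare the growth of $Z_k$ with that of
\begin{equation}\label{tU}
\tU_k:=U_k-u\cdot M_k=U_0+\sum_{i<k}U_i/w_i.
\end{equation}
On $\cS$ this sequence is positive and increasing, and $\tU_k\le Ck$ for $k\ge1$.

Choose $\sigma_0\in(\max(\rho,0),\sigma)$, and $\eta\in(0,\frac12)$ with $\sigma/(1+\eta)>\sigma_0$. All eigenvalues of $J$ have real part less than $\sigma_0$. Hence there are a Euclidean norm $|\cdot|_0$ and $h_0>0$ such that, for $0\le h\le h_0$,
\begin{equation}\label{norm}
|(I+hJ)x|_0\le(1+\sigma_0h)|x|_0\le\Bigl(1+\frac h{1+\eta}\Bigr)^\sigma|x|_0.
\end{equation}
Let $\eps:=\min(1,\eta\delta/|u|)$. Call $k$ \emph{good} if $k\ge k_0$, $U_k\ge\delta k$ and $|M_k|\le\eps k$. For good $k$ we have $w_k\ge ck$, and we choose $k_0\ge2$ so large that this implies $1/w_k\le h_0$. For good $k$ we also have $\delta k/2\le\tU_k\le(1+\eta)U_k$, and so
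\[
\frac{\tU_{k+1}}{\tU_k}=1+\frac{U_k}{\tU_kw_k}\ge1+\frac1{(1+\eta)w_k}.
\]
By \eqref{rec}, $Z_{k+1}=(I+J/w_k)Z_k+JM_k/w_k$. Thus \eqref{norm} gives
\[
|Z_{k+1}|_0\le(\tU_{k+1}/\tU_k)^\sigma|Z_k|_0+CV_k\qquad\text{for good }k.
\]
If $k$ is not good, then $V_k\ge\eps$, and \eqref{rec} gives $|Z_{k+1}|_0\le|Z_k|_0+CV_k$.

Iterate these inequalities, starting from $|Z_1|_0\le C\le CV_1$. The coefficient of $V_k$ is a constant times the product of $(\tU_{i+1}/\tU_i)^\sigma$ over the good $i$ with $k<i<n$. If the product is non-empty and $i_0$ is its first index, then monotonicity bounds it by $(\tU_n/\tU_{i_0})^\sigma\le C(n/i_0)^\sigma\le C(n/k)^\sigma$.
\end{proof}

\begin{lemma}\label{Lrem}
Let $\max(2\rho-1,0)<s<1$. Then
\begin{multline*}
\Bigl\|\sum_{k\le n}k^{-s}(h_k+|R_{k-1}|)\Bigr\|_{p,*}\\
\le C+C\Bigl\|\sum_{k\le n}k^{-s}h_k\Bigr\|_r+C\Bigl(\sum_{k\le n}k^{(1-s)p-1}\beta_k(\delta)\Bigr)^{1/p}.
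\end{multline*}
\end{lemma}

\begin{proof}
We work on $\cS$. Put $\Theta_k:=|\bar M_k|^2/k^2+H_k/k$. Since $\varphi(x+y+z)\le9(x^2+y+z^2)$ for $x,y,z\ge0$, \eqref{Rbound} gives
\[
|R_k|\le C\bigl(k^{-2}+\Theta_k+|Z_k|^2/k^2\bigr).
\]
Similarly, $V_k^2\le C(\Theta_k+\one_{\{U_k<\delta k\}}+\one_{\{k<k_0\}})$.

Choose $\sigma$ with $\max(\rho,0)<\sigma<(1+s)/2$, and then $\alpha$ with $2\sigma-s<\alpha<1$. By Lemma~\ref{Lpath} and the Cauchy--Schwarz inequality,
\[
\frac{|Z_k|^2}{k^2}\le\frac C{k^2}\sum_{j\le k}(k/j)^\alpha\sum_{j\le k}(k/j)^{2\sigma-\alpha}V_j^2\le\frac Ck\sum_{j\le k}(k/j)^{2\sigma-\alpha}V_j^2.
\]
Since $2\sigma-\alpha<s$, summing first over $k\ge j$ gives
\[
\sum_{k\le n}k^{-s}|Z_k|^2/k^2\le C\sum_{j\le n}j^{-s}V_j^2.
\]
Also $\sum_{k\le n}k^{-s-1}H_k\le C\sum_{j\le n}j^{-s}h_j$, because $s>0$. Altogether,
\[
\sum_{k\le n}k^{-s}|R_{k-1}|\le C+C\sum_{k\le n}k^{-s}\Bigl(\frac{|\bar M_k|^2}{k^2}+h_k+\one_{\{U_k<\delta k\}}\Bigr).
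\]
The terms with $\bar M_k$ contribute at most $C\sum_kk^{-s-1}<\infty$ to the $L^r$ norm, by Lemma~\ref{Lmart}. For the indicators, we use $(\sum_kx_k)^p\le p\sum_kx_k(\sum_{j\le k}x_j)^{p-1}$ for $x_k\ge0$. It gives
\[
\Bigl(\sum_{k\le n}k^{-s}\one_{\{U_k<\delta k\}}\Bigr)^p\le C\sum_{k\le n}k^{(1-s)p-1}\one_{\{U_k<\delta k\}}.
\]
The result follows, since $\|\cdot\|_{p,*}\le C\|\cdot\|_r$.
\end{proof}

\section{Completions of the proofs}\label{Scompl}

\begin{proof}[Proof of Theorem~\ref{T2}]
On $\{U_n<\delta n\}$ we have $|D_n|\ge(1-\delta)n/|u|$. So uniform integrability of $|D_n/\sqrt n|^p$ implies $\beta_n(\delta)=o(n^{-p/2})$. This proves necessity in the strictly small case. From now on assume $(\mathrm T_p)$.

\smallskip\noindent\emph{Small urns.}
Put $F_{k,n}:=(n/k)^J$ and $L_n:=\sum_{k\le n}F_{k,n}\bar Y_k$. If $\rho<\frac12$, take $s\in(\max(\rho,0),\frac12)$, so that $\|F_{k,n}\|\le C(n/k)^s$. If $\rho=\frac12$, take $s=\frac12$, so that $\|F_{k,n}\|\le C(n/k)^s\log^\nu n$. In both cases \eqref{dec}, Lemma~\ref{Lrem}, \eqref{m3} and \eqref{Tp} give
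\begin{equation}\label{approx}
\|D_n-L_n\|_{p,*}=o(b_n).
\end{equation}
Moreover,
\begin{equation}\label{Fb}
\begin{gathered}
\sum_{k\le n}\|F_{k,n}\|^2=O(b_n^2),\qquad \max_{k\le n}k\|F_{k,n}\|^2=O(b_n^2),\\
\max_{k\le n}\|F_{k,n}\|=o(b_n).
\end{gathered}
\end{equation}
By \eqref{m2}, $L_n/b_n$ is bounded in $L^{2r}$. With \eqref{approx}, this shows that $|D_n/b_n|^p$ is uniformly integrable under $\P_*$, and that $X_n/n\to v$ in $\P_*$-probability. It remains to find the limit law of $L_n/b_n$.

We first claim that
\begin{equation}\label{cov}
b_n^{-2}\sum_{k\le n}F_{k,n}\Gamma F_{k,n}'\to\Sigma;
\end{equation}
the computation is essentially the one in \cite[Section 6]{J20}. If $\rho<\frac12$, the left-hand side is a Riemann sum for $\int_0^1(1/x)^J\Gamma(1/x)^{J'}\dd x=\Sigma$, dominated by $Cx^{-2s}$. If $\rho=\frac12$, insert \eqref{tJ2}. The error terms contribute $O\bigl(n\sum_{k\le n}k^{-1}(1+\log(n/k))^{2\nu-1}\bigr)=o(b_n^2)$. For $z_1,z_2\in\cZ$ with $z_1+\bar z_2=1+\ii y$, the coefficient of $Q_{z_1}\Gamma Q_{z_2}^*$ is
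\[
\sum_{k\le n}(n/k)^{1+\ii y}\log^{2\nu}(n/k)=n\int_0^{\log n}e^{\ii yt}t^{2\nu}\dd t+O(n\log^{2\nu}n).
\]
This is asymptotic to $b_n^2/(2\nu+1)$ if $y=0$, and is $o(b_n^2)$ otherwise. So \eqref{cov} holds.

Let $\Gamma_k:=\E(\bar Y_k\bar Y_k'\mid\cF_{k-1})$. These matrices are uniformly bounded, and $\Gamma_k=0$ for $k>\tau$. For $k<\tau$, with a deterministic error bound,
\[
\Gamma_{k+1}=\sum_i\frac{a_iX_{ki}}{w_k}\E(\xi_i\xi_i')-\frac{AX_k(AX_k)'}{w_k^2}+o(1).
\]
Hence $\E\|\Gamma_k-\Gamma\one_\cS\|\to0$. By \eqref{Fb} and \eqref{cov},
\[
b_n^{-2}\sum_{k\le n}F_{k,n}\Gamma_kF_{k,n}'\to\Sigma\one_\cS\quad\text{in }L^1.
\]
The Lindeberg condition follows from \eqref{Fb} and $|\bar Y_k|\le\xi_k^{\max}+C$.

We apply the martingale central limit theorem \cite[Corollary 3.1]{HH}. It says that, for nested filtrations, the Lindeberg condition and convergence in probability of the conditional variance to a random variable imply convergence to the corresponding normal mixture. Thus, for $y\in\mathbb R^q$,
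\[
\E e^{\ii y\cdot L_n/b_n}\to\P(\cS)e^{-y'\Sigma y/2}+\P(\cS^c).
\]
On $\cS^c$ only finitely many $\bar Y_k$ are non-zero, so $L_n/b_n\to0$ there. Consequently $L_n/b_n$ converges to $N(0,\Sigma)$ under $\P_*$.

\smallskip\noindent\emph{Large urns.}
Lemma~\ref{Lrem} with $s=\rho$ shows that $\sum_kk^{-\rho}(h_k+|R_{k-1}|)\in L^p(\P_*)$. By this and \eqref{m1}, the series
\[
W_z:=Q_z\sum_{k\ge1}k^{-z}(Y_k+R_{k-1}),\qquad z\in\cZ,
\]
converge in $L^p(\P_*)$. By \eqref{dec}, the difference in $(\mathrm M_p)$ equals $\sum_kB_{k,n}(Y_k+R_{k-1})$, where
\[
B_{k,n}:=\one_{\{k\le n\}}b_n^{-1}(n/k)^J-\sum_{z\in\cZ}n^{\ii\Im z}k^{-z}Q_z.
\]
By \eqref{tJ2}, $\|B_{k,n}\|\le Ck^{-\rho}$, and $B_{k,n}\to0$ for each fixed $k$. Hence $\sum_kB_{k,n}\bar Y_k\to0$ in $L^r$ by \eqref{m1}. The rest of the sum tends to $0$ in $L^p(\P_*)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
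Here $r=p$. By hypothesis $U_k\ge cw_k$ for some $c\in(0,1)$. So \eqref{tU} gives $U_n\ge cn+u\cdot M_n$ for $n\le\tau$. By Lemma~\ref{Lmart} and Markov's inequality,
\[
\beta_n(c/2)\le Cn^{-2p}\E|\bar M_n|^{2p}+Cn^{-p}\E H_n^p=o(n^{-p/2}).
\]
Thus \eqref{suff} holds and Theorem~\ref{T2} applies.
\end{proof}

\begin{remark}
In Theorem~\ref{T1}, the moment asymptotics are the same if one conditions on $\{\tau>n\}$, as in \cite{D}. Indeed, $n<\tau<\infty$ implies $|M_k|\ge ck$ for some $k>n$. This has probability $o(n^{-p/2})$, by Lemma~\ref{Lmart} and Doob's inequality on dyadic blocks. On this event $|D_n|\le Cn+|M_n|$, and $|M_n/\sqrt n|^p$ is uniformly integrable. Hence $\E(|D_n|^p;\,n<\tau<\infty)=o(n^{p/2})$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\omega(t):=t^\rho(1+\log t)^\nu$. Since $J$ and $A$ agree modulo $v$, and $Jv=0$, we have $t^JJ=Jt^A(I-vu')=O(\omega(t))$ for $t\ge1$. For $k\ge1$, \eqref{R} shows that $R_k$ lies in the range of $J$. Also $|\E R_k|\le Cb_{k+1}^2/k^2$, by \eqref{Rbound} and $(\mathrm M_2)$. Finally, $n^J=I+\int_1^nt^JJ\dd t/t$. Taking expectations in \eqref{dec}, we get
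\[
|\E D_n|\le C+C\int_1^n\omega(t)\frac{\dd t}t+C\sum_{k=2}^n\omega(n/k)\frac{b_k^2}{k^2}.
\]
If $\rho>0$, this is $O(\omega(n))$, because $\sum_kk^{-\rho-2}b_k^2<\infty$. If $\rho\le0$, then $b_k^2=k$, and the bound is $O(\log^{\nu+1}n)$ for $\rho=0$ and $O(1)$ for $\rho<0$.
\end{proof}

\section{Reducible urns}\label{Sred}

We now prove Theorem~\ref{T4}, still with $\lambda_1=1$, using the unfrozen continuous-time urn. Let $\cL$ be its generator. Inequalities for $\cL$ are turned into supermartingale statements in the usual way, by Dynkin's formula, localization and Fatou's lemma.

The rates are linear, so the process started from $x+y$ is the sum of independent processes started from $x$ and from $y$. We may thus speak of the descendants of some balls, also for real masses. Let $t_n$ be the time of the $n$th draw. Let $s_k$ be the time of the $k$th draw from $\cD$, with $s_0:=0$. On $\cS$ all these times are finite. Note that $e^{-t}U(t)$ is a martingale, and that there is $u_*>0$ such that either $U(t)=0$ or $U(t)\ge u_*$.

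\subsection{The dominant colours}
For $i\in\cD$, the variable $u\cdot\xi_i$ is bounded below and has positive mean. Hence there are $\vartheta,c_0>0$ such that
\begin{equation}\label{exp}
\E e^{-\vartheta u\cdot\xi_i}\le e^{-c_0},\qquad i\in\cD.
\end{equation}
So $e^{-\vartheta U(t)}$ is a supermartingale, and
\begin{equation}\label{drop}
\P_x\bigl(U(t)\le u\cdot x-y\text{ for some }t\bigr)\le e^{-\vartheta y}.
\end{equation}
The function $g:=e^{-\vartheta U}\one_{\{U>0\}}$ satisfies $\cL g\le-cUg\le-cu_*g$. Hence the values of $\gamma$ along the urn are bounded away from $0$, and $\theta>0$. Considering the event that no colour in $\cD$ is drawn, we also see that $\gamma(x)<\infty$.

Under (S1), let $\gamma_0(x)$ be the right-hand side of \eqref{gammaS1}. Then $U$ stays constant up to time $t$ with probability $e^{-\gamma_0(x)t}$. Conversely, let $\eps>0$. For $y$ large enough, $\cL e^{-yU}\le-(1-\eps)\gamma_0e^{-yU}$. Since $\gamma_0(X(t))$ is non-decreasing,
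\begin{equation}\label{unif}
\P_x(U(t)\le K)\le e^{yK}e^{-(1-\eps)\gamma_0(x)t}.
\end{equation}
This proves \eqref{gammaS1}. In both cases, $\gamma(X(t))$ is non-decreasing while $U(t)>0$. Under (S1) this follows from \eqref{gammaS1}, and under (S2) from the Markov property.

Fix $\kappa\in(0,1)$. For $\alpha>0$ and $y\ge-1/(\alpha+2)$, we have $(1+y)^{-\alpha}\le1-\alpha y+2\alpha(\alpha+1)y^2$. Moreover, $\sum_ia_ix_i\E(u\cdot\xi_i)=u\cdot x$ and $\sum_ia_ix_i\E(u\cdot\xi_i)^2\le Cu\cdot x$. It follows that
\begin{equation}\label{neg}
\cL U^{-\alpha}\le-\kappa\alpha U^{-\alpha}\qquad\text{when }U\ge K_\alpha:=C_\kappa(1+\alpha).
\end{equation}

\begin{lemma}\label{Llate}
There is $c_1>0$ such that, outside an event of probability $O(2^{-\sqrt k})$, we have on $\cS$
\[
U(t)\ge c_1ke^{\kappa(t-s_k)}\qquad\text{for all }t\ge s_k.
\]
\end{lemma}

\begin{proof}
By \eqref{exp}, $\P(s_k<\infty,\,U(s_k)<2c_1k)\le e^{2\vartheta c_1k-c_0k}$, which is exponentially small for small $c_1$. Suppose that $U(s_k)\ge2c_1k$, and take $\alpha=\sqrt k$. For large $k$, \eqref{neg} shows that $e^{\kappa\alpha(t-s_k)}U(t)^{-\alpha}$ is a supermartingale up to the first time at which $U(t)\le\frac12U(s_k)e^{\kappa(t-s_k)}$. So that time is finite with probability at most $2^{-\alpha}$.
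\end{proof}

\begin{lemma}\label{Learly}
Let $\Lambda:=\sup\{e^{\kappa t}/U(t):t\ge0,\ U(t)>0\}$ and $\alpha>0$. Then $\P_x(\Lambda>y)\le Cy^{-\alpha}$ for $y>0$, uniformly over all states $x$ with $\gamma(x)\ge\alpha$.
\end{lemma}

\begin{proof}
Let $g:=U^{-\alpha}\one_{\{U>0\}}$ and $F:=\{0<U\le K_\alpha\}$. Starting from such a state, the positive values of $U$ are uniformly bounded away from $0$. So $g$ is bounded, and $\cL g\le-\kappa\alpha g+C\one_F$ by \eqref{neg}. Stopping when $e^{\kappa\alpha t}g(X(t))$ first exceeds $y^\alpha$, we get
\[
y^\alpha\P_x(\Lambda>y)\le g(x)+C\Phi(x),\qquad\Phi(x):=\int_0^\infty e^{\kappa\alpha t}\P_x(X(t)\in F)\dd t.
\]
It remains to bound $\Phi$ on $\{\gamma\ge\alpha\}$. Under (S1), use \eqref{unif} with $1-\eps>\kappa$.

Under (S2), $\Phi(x)$ is finite by the definition of $\gamma$, and depends only on the coordinates in $\cD$. These take finitely many values on $F$, so $\Phi$ is bounded on $F\cap\{\gamma\ge\alpha\}$. If $x\notin F$ and $T$ is the hitting time of $F$, then \eqref{neg} gives $\E_x(e^{\kappa\alpha T};\,T<\infty)\le K_\alpha^\alpha g(x)\le1$. Since $\gamma(X(T))\ge\alpha$, the same bound holds for $\Phi(x)$.
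\end{proof}

\subsection{The other colours}

\begin{lemma}\label{Lfam}
Start with an amount $x>0$ of a colour $j\in\cN$ and nothing else. Let $N(t)$ be the number of draws up to time $t$.
\begin{enumerate}
\item[(i)] If $\sigma>\max(\ell_j,0)$, then $\|\sup_te^{-\sigma t}N(t)\|_r\le C(1+x)$.
\item[(ii)] If $\ell_j>0$, there is $c=c(x)>0$ such that $\P(N(t)\ge ce^{\ell_jt})\ge c$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict $A$ to the active colours that can occur, and take $\max(\ell_j,0)<\sigma_0<\sigma_1<\sigma_2<\sigma$. The vector $y':=(1,\dots,1)(\sigma_0I-A)^{-1}$ is positive and satisfies $y'A\le\sigma_0y'$. For small $\eta>0$, the process $\Psi:=1+y\cdot X+\eta N$ has drift at most $\sigma_1\Psi$ and jump rate at most $C\Psi$. By Taylor's formula,
\[
\cL\Psi^r\le r\sigma_1\Psi^r+C\Psi^{r-1}\le r\sigma_2\Psi^r+C.
\]
Hence $\|N(t)\|_r\le C(1+x)e^{\sigma_2t}$. Since $N$ is non-decreasing, summing over integer $t$ gives (i).

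(ii) Some irreducible class of colours descending from $j$ has Perron root $\ell_j$. With positive probability, a fixed positive amount of one of its colours is present at time~$1$. Keep only this amount and its descendants within the class. If $y>0$ is the left Perron vector of the class, then $e^{-\ell_jt}y\cdot X(t)$ is an $L^2$-bounded martingale with positive mean. The number of draws differs from the integrated activity by a martingale with variance $O(e^{\ell_jt})$. So it has mean at least $ce^{\ell_jt}$ and second moment at most $Ce^{2\ell_jt}$. Apply the Paley--Zygmund inequality.
\end{proof}

\subsection{The probability of a delay}

\begin{lemma}\label{Lup}
Let $\ell:=\max(0,\max_{j\in\cN}\ell_j)$ and $0<\theta'<\min(\theta,r(1-\ell))$. Then, for some $\delta>0$,
\[
\beta_n(\delta)=O(n^{-\theta'})+o(n^{-r/2}).
\]
\end{lemma}

\begin{proof}
We may assume $\cN\ne\emptyset$, by the proof of Theorem~\ref{T1}. Put $\ell_j^+:=\max(\ell_j,0)$. Choose $\sigma_j\in(\ell_j^+,1)$ close to $\ell_j^+$, with $\sigma:=\max_j\sigma_j\ne\frac12$. Then choose $\kappa<1$ with $\kappa\sigma_j>\ell_j^+$ for all $j$, and a small $\eps>0$.

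Consider the balls of colour $j\in\cN$ added at time $s_k$, or present initially if $k=0$. Let $N_{jk}(t)$ be the number of draws among them and their descendants up to time $s_k+t$. Put $G_{jk}:=\sup_te^{-\kappa\sigma_jt}N_{jk}(t)$. We may sample in advance, for each $k\ge1$ and $i\in\cD$, a copy of $\xi_i$ and the families of its balls with colours in $\cN$. By Lemma~\ref{Lfam}(i), we then have $\sum_jG_{jk}\le\bar G_k$ with i.i.d.\ variables $\bar G_k\in L^r$, $k\ge1$. Also $G_{j0}\in L^r$. If $k_n$ of the first $n$ draws are from $\cD$, then
\begin{equation}\label{count}
n\le k_n+\sum_{k=0}^{k_n}\sum_{j\in\cN}G_{jk}e^{\kappa\sigma_j(t_n-s_k)}.
\end{equation}

Up to an event whose probability decays faster than any power of $n$, the conclusion of Lemma~\ref{Llate} holds for all $k>n^\eps$. Assume this, and that $\cS$ and $U_n<\delta n$ occur. With $m:=\delta n/c_1$, we get $e^{\kappa(t_n-s_k)}\le m/k$ for $n^\eps<k\le k_n$. In particular, $k_n\le m$ for large $n$. So the terms with $k>n^\eps$ in \eqref{count} sum to at most
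\[
S:=\sum_{1\le k\le m}(m/k)^\sigma\bar G_k.
\]
Since $\E S\le Cm$, we can fix $\delta$ so small that $m+\E S\le n/3$. Then either $S-\E S\ge n/3$, or the terms with $k\le n^\eps$ sum to at least $n/3$.

Consider the first alternative. If $\sigma>\frac12$, then $\sum_k(m/k)^{2\sigma}=O(n^{2\sigma})$, and Rosenthal's inequality bounds its probability by $O(n^{-r(1-\sigma)})$. If $\sigma<\frac12$, the sum of squares is $O(n)$. Split $\bar G_k$ into a bounded part and a part with $L^r$ norm at most $\eta$. Using moments of order $2r$ and $r$ respectively, we bound the probability by $O_\eta(n^{-r})+C\eta^rn^{-r/2}$. Since $\eta$ is arbitrary, it is $o(n^{-r/2})$.

Consider the second alternative. Let $\Lambda_k$ be the variable $\Lambda$ of Lemma~\ref{Learly} for the process shifted by $s_k$. Then $e^{\kappa(t_n-s_k)}\le n\Lambda_k$. So, for some $j$ and some $k\le n^\eps$,
\[
G_{jk}\Lambda_k^{\sigma_j}\ge cn^{1-\sigma_j-\eps}.
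\]
If $G_{jk}>0$ and $U(s_k)>0$, then $s_k\ge\zeta_j$, and so $\gamma(X(s_k))\ge\gamma_j$ a.s. Given the history up to $s_k$, the variables $G_{jk}$ and $\Lambda_k$ are independent. By Lemma~\ref{Learly}, the $p_j$th moment of $G_{jk}\Lambda_k^{\sigma_j}\one_\cS$ is therefore bounded uniformly in $k$ whenever $0<p_j<\min(r,\gamma_j/\sigma_j)$. Hence the second alternative has probability
\[
O\Bigl(\sum_{j\in\cN}n^{\eps-p_j(1-\sigma_j-\eps)}\Bigr).
\]
By the choice of the parameters, $p_j(1-\sigma_j-\eps)-\eps$ can be made arbitrarily close to $(1-\ell_j^+)\min(r,\gamma_j/\ell_j^+)$, which is at least $\min(\theta,r(1-\ell))$. Likewise $r(1-\sigma)$ can be made arbitrarily close to $r(1-\ell)$.
\end{proof}

\begin{lemma}\label{Llow}
Let $j\in\cN$ with $\ell_j>0$, and let $\alpha>\gamma_j$ and $\delta\in(0,1)$. There is $c>0$ such that
\[
\beta_n(\delta)\ge cn^{-\alpha(1/\ell_j-1)}
\]
for infinitely many $n$. Under (S1), this holds for all large $n$. It then holds also for $\alpha=\gamma_j$, provided $\gamma(X(\zeta_j))=\gamma_j$ with positive probability.
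\end{lemma}

\begin{proof}
Let $\mathcal E_t$ be the event that $\zeta_j<\infty$, that the amount of colour $j$ introduced at time $\zeta_j$ is at least $1/K$, and that $0<U(\zeta_j+t)\le K$. For a suitable $K$, we have $\P(\mathcal E_t)\ge ce^{-\alpha t}$ for arbitrarily large $t$. Under (S2), this follows from the definition of $\gamma$, applied to a possible value $x$ of $X(\zeta_j)$ with $\gamma(x)<\alpha$. Under (S1) it holds for all $t$, also in the last case of the lemma, by considering the event that $U$ stays constant after $\zeta_j$.

For such $t$, put
\[
n:=\lfloor c_2e^{\ell_jt/(1-\ell_j)}\rfloor,\qquad s:=t+\log(\eta n),
\]
with constants $\eta$ and $c_2$ chosen below. Given $\mathcal E_t$ and the history of the coordinates in $\cD$ up to time $\zeta_j+t$, the event $\cS$ has probability at least $c_3:=1-e^{-\vartheta u_*}$, by \eqref{drop}. By Doob's inequality, $U$ reaches $\delta n$ during $[\zeta_j+t,\zeta_j+s]$ with conditional probability at most $Ke^{s-t}/(\delta n)=K\eta/\delta$. Choose $\eta$ so that this is at most $c_3/2$. By \eqref{drop} again, the probability that $U$ reaches $\delta n$ and later returns to $[0,K]$ is at most $e^{-\vartheta(\delta n-K)}=o(e^{-\alpha t})$. So, with probability at least $ce^{-\alpha t}$, the events $\mathcal E_t$ and $\cS$ occur and $U<\delta n$ on $[0,\zeta_j+s]$.

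Follow an amount $1/K$ of the colour $j$ introduced at time $\zeta_j$, or one ball under (S2). Its descendants are independent of the events just considered. By Lemma~\ref{Lfam}(ii), with probability at least $c$ they account for at least $ce^{\ell_js}=c(\eta ne^t)^{\ell_j}$ draws by time $\zeta_j+s$. This number is at least $n$ if $c_2$ is small enough. Then $t_n\le\zeta_j+s$, and so $U_n<\delta n$. Finally, $e^{-\alpha t}\ge cn^{-\alpha(1/\ell_j-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
(i) We have $\ell\le\bar\rho$, with strict inequality for a strictly small urn. So in each of the stated cases $p(1-\bar\rho)<\min(\theta,r(1-\ell))$. Lemma~\ref{Lup} gives \eqref{suff}, and Theorem~\ref{T2} applies.

(ii) By Lemma~\ref{Lup}, $\beta_n(\delta)\to0$ for some $\delta$. Then $\E_*V_k\to0$ in Lemma~\ref{Lpath}, so $\E_*|D_n|=o(n)$ and $\E_*U_n\sim n$. Hence the $p$th powers of both norms in (ii) are at least $cn^p\beta_n(\frac12)$ for large $n$. By Lemma~\ref{Llow}, for any $\theta'>\theta$ this is at least $cn^{p-\theta'}$ for infinitely many $n$. Since $p>p_c$, we may choose $\theta'$ with $p-\theta'>p\bar\rho$, and (ii) follows.

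For the last assertion, suppose that a colour $j\in\cN$ with $\ell_j>0$ appears with positive $\P_*$-probability. It then descends from a colour $i\in\cN$ with $\ell_i\ge\ell_j$ and $\P_*(\zeta_i<\infty)>0$. Thus $\gamma_i<\infty$ and $\theta<\infty$. Conversely, if $\gamma_j<\infty$, then $j$ appears with positive $\P_*$-probability, by \eqref{drop}.
\end{proof}

\section{Examples}\label{Sex}

In all the examples $q=2$ and $a=(1,1)$.

\begin{example}
Let $\xi_1=(0,1)$ and $\xi_2=(2,1)$, with any non-zero $X_0$. This urn is irreducible, and is not balanced even in expectation. The eigenvalues are $2$ and $-1$, and $\mu=(1,1)$. Formula \eqref{Sigma} gives $\Sigma_{11}=\frac12$. By Theorems \ref{T1} and~\ref{T3}, $\E X_{n1}=n+O(1)$ and $\Var X_{n1}\sim n/2$, and all moments of $(X_{n1}-n)/\sqrt n$ converge to those of $N(0,\frac12)$.
\end{example}

\begin{example}\label{Ebad}
Let $\xi_1=(3,1)$, $\xi_2=(0,1)$ and $X_0=(x,1)$, where $x$ is a positive integer. The eigenvalues are $3$ and $1$, so the urn is tenable and strictly small. It satisfies all the hypotheses of \cite[Theorem 3.2]{J20} except balance. We find $\mu=(2,1)$, $\Sigma_{11}=6$, $\cN=\{2\}$, $\ell_2=1$ and $\gamma_2=x$. Thus $\theta=2x/3$ and $p_c=4x/3$. For every $x$, Theorem~\ref{T4} gives
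\[
\frac{X_{n1}-2n}{\sqrt n}\longrightarrow N(0,6)\quad\text{in distribution}.
\]
By Theorem~\ref{T2} and the last part of Lemma~\ref{Llow}, $(\mathrm M_p)$ holds if and only if $p<4x/3$. For $x=1$, Lemma~\ref{Llow} gives
\[
\Var X_{n1}\ge cn^{4/3}\qquad\text{for all large }n.
\]
For $x=2$ we have $\Var X_{n1}\sim6n$, but the normalized third absolute moment is unbounded.
\end{example}

\begin{example}\label{Elog}
Let $\xi_1=(1,1)$, $\xi_2=(2,2)$ and $X_0=(1,2)$. The urn is irreducible, with eigenvalues $3$ and $0$. Since $X_{n2}-X_{n1}=1$ for all $n$,
\[
\E w_n=3+3n+\sum_{k<n}\E(1/w_k).
\]
As $3+2k\le w_k\le3+4k$, the sum has exact order $\log n$. So the case $\rho=0$ of Theorem~\ref{T3} cannot be improved in general.
\end{example}

\section{Further comments}\label{Scom}

Formula \eqref{theta} has a simple informal explanation. A family descending from colour $j$ needs time $\ell_j^{-1}\log n$ to produce $n$ draws, whereas the dominant colours need only $\lambda_1^{-1}\log n$. The family gets there first if the dominant colours are delayed by the difference of these times. Such a delay has probability about $n^{-\theta}$ and causes a deviation of order $n$. It is invisible in the limit law, but contributes $n^{p-\theta}$ to the $p$th moment. The same delays govern the lower tail of the martingale limit of a supercritical branching process; see Dubuc \cite{Dubuc} for the Galton--Watson case. Balance excludes this mechanism, because it forces $\cN=\emptyset$. The mechanism also explains why $p_c$ can depend on the initial state, although $\Sigma$ does not.

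Two boundary cases of Theorem~\ref{T4} are not settled here.

\begin{problem}
Decide the case $p=p_c$ in general. (For strictly small urns with non-negative integer entries, the infimum defining $\gamma_j$ is attained, and Lemma~\ref{Llow} shows that $(\mathrm M_{p_c})$ fails.) Does Theorem~\ref{T4}(i) hold with $p=r<p_c$ also for urns that are not strictly small?
\end{problem}

\end{document}
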